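\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Sq}{{\rm Sq}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Deformations of the Contact and Hamiltonian algebras]
{Infinitesimal deformations of the Contact and Hamiltonian Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viviani's description of $H^2(L,L)$ for the restricted simple
Lie algebras $L$ of Contact and Hamiltonian type in characteristic $p\geq 5$. The main tool
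is the Poincar\'e lemma for truncated polynomials.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Block, Wilson, Strade and Premet, a finite-dimensional simple Lie algebra over
an algebraically closed field of characteristic $p\geq 5$ is classical, of Cartan type, or
a Melikian algebra (see \cite{BW}, \cite{STR}). The \emph{restricted} algebras of Cartan type
form the four series $W(n)$, $S(n)$, $H(n)$, $K(n)$ of Kostrikin--Shafarevich \cite{KS}.

The \emph{infinitesimal deformations} of a Lie algebra $L$ are classified by $H^2(L,L)$.
This group vanishes for the classical algebras (see \cite{RUD}). Deformations of the series
$W$ were computed by Dzhumadil'daev--Kostrikin \cite{DK} and Dzhumadil'daev \cite{Dz1}.
Viviani determined $H^2(L,L)$ for $W(n)$ and $S(n)$ in \cite{Viv1}, and for the Contact
algebras $K(n)$ and the Hamiltonian algebras $H(n)$ in \cite{Viv2}. Our purpose is to give a
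simpler proof of the two theorems of \cite{Viv2}.

Their statements involve Gerstenhaber's squaring operation \cite{GER}, which attaches to
$\gamma\in L$ the $2$-cocycle
$$\Sq(\gamma)(f,g)=\sum_{i=1}^{p-1}\frac{[(\ad\gamma)^if,(\ad\gamma)^{p-i}g]}{i!\,(p-i)!}.$$
The ground field $F$ is any field of characteristic $p\geq5$. The remaining notation is
fixed in sections 2.1 and 3.1.

\begin{theo}[Viviani]\label{K-main}
For $n=2m+1\geq3$, the classes of $\Sq(x_1),\dots,\Sq(x_{2m})$ and $\Sq(1)$ form a basis of
$H^2(K(n),K(n))$.
\end{theo}

\begin{theo}[Viviani]\label{H-main}
For $n=2m\geq4$, a basis of $H^2(H(n),H(n))$ is given by the classes of
$$\Sq(x_i)\ \ (1\leq i\leq n),\qquad \Pi_{ij}\ \ (i<j,\ j\neq i'),\qquad
\Pi_i\ \ (1\leq i\leq m),\qquad \Phi,$$
where
\begin{align*}
\Pi_{ij}(f,g)&=x_{i'}^{p-1}x_{j'}^{p-1}(D_if\,D_jg-D_ig\,D_jf),\qquad
\Pi_i=\Pi_{ii'}+\d\kappa_i,\\
\Phi(f,g)&=\sum_{|\delta|=3}\frac{\sigma(\delta)}{\delta!}\,D^{\delta}f\,D^{\widehat\delta}g,
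\end{align*}
and $\kappa_i$ sends $\prod_{j\neq i,i'}x_j^{p-1}$ to $\prod_jx_j^{p-1}$ and every other
monomial to $0$. For $n=2$, a basis is given by $\Sq(x_1)$, $\Sq(x_2)$ and $\Phi$.
\end{theo}

These are the cocycles of \cite{Viv2}, written in closed form. For $\Pi_i$ see
\cite[Sec.~3.2]{Viv2}, and for the values of $\Phi$ on monomials see \cite[Thm.~1.4]{Viv3}.

The only earlier proof that we know is the original one. It uses the version of Shapiro's lemma
from \cite{FS91} and a succession of Hochschild--Serre spectral sequences. For $H(n)$ it also
needs the description of $H^2(H(n),F)$ in \cite{Far} and a long study of $H^3(H(n),F)$, with a
separate case $n\equiv-4 \bmod p$. None of these is needed here.

We treat the two series by one method. For a $2$-cocycle $c$, the elements $a$ with $c(a,-)=0$
form a subalgebra, and we enlarge this subalgebra in three stages: to contain $L_{<0}$, then
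$L_0$, then $L_1$. At that point $c=0$. The first stage is governed by the Poincar\'e lemma.
The other two require $\Hom$ and $H^1$ for $\mathfrak{sp}(2m)$ acting on truncated
polynomials, and the single formula \eqref{key} reduces these to the Poincar\'e lemma as well.
In the Hamiltonian case we always work with polynomials modulo constants. Cocycles are never
lifted to the Poisson algebra, so no third cohomology group occurs.

Several ingredients are borrowed. From \cite{Viv2} we take the coefficient modules $K'(n)$ and
$H'(n)$, the idea of reducing to invariants and first cohomology of $L_0$, and the first
relation used in Step~III of section 2.3. Lemmas \ref{gen}, \ref{hom} and \ref{H1} are
counterparts of Lemmas 2.5, 2.7, 2.9 and 2.10 of the arXiv version of \cite{Viv2}, and they are
proved here in full. Lemma \ref{free} is the usual coinduction property (compare \cite{Dz2},
\cite{FS91}). The $p$-th power argument in Lemma \ref{der} goes back to Hochschild \cite{HOC},
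and $\Phi$ is the Moyal--Vey cocycle \cite{VEY}.

\section{Contact algebra}

\subsection{Definition and Basic properties}

Let $A(r)=F[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$ and $D_i=\partial/\partial x_i$. The de Rham
complex of $A(r)$ is a tensor product of complexes in one variable. This gives the
\emph{Poincar\'e lemma} (Cartier): its cohomology is the exterior algebra on the classes of
$x_i^{p-1}\d x_i$, $1\leq i\leq r$.

Fix $m\geq1$. For $1\leq j\leq m$ put $j'=j+m$, $(j+m)'=j$, $\sigma(j)=1$ and $\sigma(j')=-1$.
For $\delta\in\N^{2m}$ put $\sigma(\delta)=\prod\sigma(j)^{\delta_j}$ and
$\widehat\delta_j=\delta_{j'}$; the symbols $|\delta|$, $\delta!$, $D^\delta$ have their usual
meaning. The ring $A=A(2m)$ carries the Poisson bracket
$$\{f,g\}=\sum_{j=1}^{2m}\sigma(j)D_jf\,D_{j'}g.$$
We write $A_k$ for the homogeneous polynomials of degree $k$, and
$$V=A_1,\qquad \s=A_2\cong\mathfrak{sp}(2m,F),\qquad N=2m(p-1),\qquad
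z=\prod_{j=1}^{2m} x_j^{p-1}\in A_N.$$
Let $\int f$ be the coefficient of $z$ in $f$. For $v\in V$ let $\partial_v=\{v,-\}$, and
extend $v\mapsto\partial_v$ to a ring homomorphism $f\mapsto f(\partial)$ on $A$.

We grade $A$ by \emph{weights} in $\Z^m$: for $i\leq m$, the variables $x_i$ and $x_{i'}$ have
weights $e_i$ and $-e_i$. Then $h_i=x_ix_{i'}$ acts in weight $\lambda$ by $-\lambda_i$. The
words ``by symmetry'' refer to the automorphisms which permute the pairs $(x_i,x_{i'})$ or
replace one of them by $(x_{i'},-x_i)$. We abbreviate $x=x_1$, $y=x_{1'}$, and we denote by
$A'$, $V'$, $\s'$, $z'$ the analogues of $A$, $V$, $\s$, $z$ in the other $2m-2$ variables. If
$m=1$, then $A'=F$, $V'=0$ and $z'=1$.

We shall use three elementary facts.
\begin{itemize}
\item[(A1)] We have $\int D_if=0$, hence $\int\{f,g\}=0$. The form $\int fg$ identifies the
$\s$-modules $A$ and $A^*$, and $z$ is $\s$-invariant. The map $f\mapsto f(\partial)z$ is a
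weight-preserving automorphism of the $\s$-module $A$, and it turns multiplication by $v$
into $\partial_v$.
\item[(A2)] For $k\leq3$, the $\s$-module $A_k$ is generated by $x^k$. Indeed $k$-th powers
span $A_k$, and $(\ad w^2)^kv^k=2^kk!\{w,v\}^kw^k$ for $v,w\in V$.
\item[(A3)] The algebra $\s$ is perfect. It is generated by $x^2$, $y^2$ and either of
$xV'$, $yV'$, because $\{x^2,yv\}=2xv$, $\{y^2,xv\}=-2yv$ and $\{xv,yw\}=vw+\{v,w\}xy$ for
$v,w\in V'$.
\end{itemize}

Now let $n=2m+1$ and $t=x_n$. The Lie algebra $K'(n)$ is the space $A(n)=A[t]/(t^p)$ with
bracket
\begin{equation}\label{bracket}
[ft^k,gt^l]=\{f,g\}t^{k+l}+\big(k(j-2)-l(i-2)\big)fg\,t^{k+l-1}\qquad(f\in A_i,\ g\in A_j).
\end{equation}
It is graded by $\deg(ft^k)=i+2k-2$, and also by weight, with $t$ of weight $0$.

\begin{defi}
The Contact algebra is $K(n)=[K'(n),K'(n)]$.
\end{defi}

This algebra is simple. It equals $K'(n)$ if $p\nmid m+2$, and otherwise it is spanned by the
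monomials different from $zt^{p-1}$ (see \cite[Chap.~4, Thm.~5.5]{FS}). In this section we put
$$L=K(n),\qquad M=K'(n),\qquad L_-=L_{<0}=F1\oplus V,\qquad T=\langle h_1,\dots,h_m,t\rangle_F.$$
Thus $L_0=\s\oplus Ft$ and $L_1=A_3\oplus Vt$. The element $t$ acts in degree $k$ by $k$,
while $\ad 1=2D_n$ and $\ad v=\partial_v+vD_n$ for $v\in V$. In particular $M^{L_-}=F1$, and
$M$ is a module over the restricted enveloping algebra $\uu$ of $L_-$ with zero $p$-map. The
algebra $\uu$ is local of dimension $p^n$. Like every finite-dimensional restricted enveloping
algebra it is Frobenius, that is, $\uu^*\cong\uu$ (see \cite[Chap.~5]{FS}). We write $f(0)$ for
the constant term of $f\in M$.

\begin{lem}\label{free}
The $\uu$-module $M$ is injective and free of rank one. For every $\uu$-module $X$, taking
constant terms gives an isomorphism $\Hom_{L_-}(X,M)\cong X^*$.
\end{lem}
\begin{proof}
The homomorphism $M\to\uu^*$, $f\mapsto(a\mapsto(af)(0))$, is injective on the socle $F1$.
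So it is injective, and it is bijective by dimension. The module $\uu^*$ has the stated
properties.
\end{proof}

\begin{lem}\label{gen}
\begin{itemize}
\item[(a)] The Lie subalgebra of $A$ generated by $A_{\leq3}$ is $A_{<N}$.
\item[(b)] The algebra $K(n)$ is generated by $K(n)_{\leq1}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The subalgebra lies in $A_{<N}$ by (A1). It contains all $h_1h_j$, since
$\{x^3,y^3\}=9h_1^2$ and $\{x^2x_j,y^2x_{j'}\}=4h_1h_j+h_1^2$ for $2\leq j\leq m$. On elements
of weight $-e_1$, the operator $\ad(h_1h_j)$ is multiplication by $h_j$ (by $2h_1$ if $j=1$).
Starting from $y$, we therefore reach $f_0=x^{p-2}y^{p-1}z'$. By symmetry we get $A_{N-1}$,
and by differentiation all of $A_{<N}$.

(b) The subalgebra contains $h_1t$, since $[xt,xy^2]=2h_1t+h_1^2$. As
$[h_1t,f_0t^k]=f_0t^{k+1}$, it contains $f_0t^{p-1}$, and by symmetry it contains
$A_{N-1}t^{p-1}=[V,zt^{p-1}]$. By Lemma \ref{free}, $M$ has a unique maximal $\uu$-submodule,
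which must be the span of the monomials other than $zt^{p-1}$. Hence $zt^{p-1}$ generates $M$.
Since $V$ generates $L_-$, the space $[V,zt^{p-1}]$ generates the maximal submodule. Finally,
$[xt,f_0t^{p-1}]=-2(m+2)zt^{p-1}$.
\end{proof}

\subsection{Cocycles vanishing on the negative part}

The results of this subsection will also be applied to $H(n)$. They use only that $L_0=\s+T$,
that $T$ acts diagonally on monomials, and the following properties:
\begin{itemize}
\item[(P1)] $L$ is generated by $L_{\leq1}$;
\item[(P2)] $(\ad v)^p=0$ on $M$ for every monomial $v\in L_-$;
\item[(P3)] $\Hom_T(L_0,M^{L_-})=\Hom_T(\Lambda^2L_0,M^{L_-})=\Hom_{L_0}(L_1,M^{L_-})=0$.
\end{itemize}
For $K(n)$, property (P3) holds because $t$ acts on $M^{L_-}$ by $-2\neq0,1$.

We call a cochain \emph{invariant} if $T$ kills it. A Lie algebra acts trivially on its
cohomology, so every class in $H^2(L,M)$ has an invariant representative. For $g:L\to M$ we
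write $(a\cdot g)(f)=[a,g(f)]-g([a,f])$, and for a $2$-cochain $c$ we write $c_a=c(a,-)$. Then
$(\d g)_a=a\cdot g+\ad g(a)$, and the cocycle condition reads
\begin{equation}\label{cocycle}
c_{[a,b]}=a\cdot c_b-b\cdot c_a-\ad c(a,b).
\end{equation}
In particular, for a cocycle $c$,
\begin{equation}\label{radical}
c_a=0\quad\Longrightarrow\quad c_{[a,b]}=a\cdot c_b\ \text{ for all } b\in L.
\end{equation}
A cocycle $c$ defines an abelian extension $\widetilde L=L\oplus M$ with bracket
$$[(a,f),(b,g)]=\big([a,b],\,[a,g]-[b,f]+c(a,b)\big).$$
If $c$ is invariant, then $T$ acts on $\widetilde L$ by derivations, through its action on the
two summands. If $c(L_-,L_-)=0$, then $L_-$ is a subalgebra of $\widetilde L$. In that case a
section $a\mapsto(a,g(a))$ is $L_-$-linear exactly when
\begin{equation}\label{section}
(c+\d g)_v=\ad g(v)\quad\text{for all } v\in L_-.
\end{equation}

\begin{lem}\label{der}
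\begin{itemize}
\item[(a)] An invariant $1$-cocycle $g:L\to M$ with $g(L_-)=0$ is zero.
\item[(b)] If $c$ is an invariant $2$-cocycle with $c(L_-,L_-)=0$, then $(\ad v)^p=0$ on
$\widetilde L$ for every monomial $v\in L_-$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The kernel of $g$ is a subalgebra, and $g$ commutes with its action. So $g$ maps $L_0$ into
$M^{L_-}$, and $g(L_0)=0$ by (P3). Then $g$ restricts to an $L_0$-linear map $L_1\to M^{L_-}$,
so $g(L_1)=0$. Now apply (P1).

(b) By (P2), the derivation $(\ad v)^p$ is zero on $M$ and on $\widetilde L/M$, so it is given
by a $1$-cocycle $L\to M$. This cocycle kills $L_-$. It is invariant, since $T$ acts on it by
$p$ times the character of $v$. Now apply (a).
\end{proof}

Let $Z$ be the space of invariant $2$-cocycles with $c(L_-,L)=0$, and let $[Z]$ be its image in
$H^2(L,M)$. Let $Z_0\subset Z$ be the subspace where $c(L_{\leq0},L)=0$. Finally consider the
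$L_0$-module
$$E=\Hom_{L_-}(L/L_{\leq0},M).$$

\begin{pro}\label{count}
For $c\in Z$, the map $s\mapsto c_s$ is a $1$-cocycle $\s\to E$. If $\rho:Z\to H^1(\s,E)$
denotes the resulting map, then
$$\dim[Z]\leq\rk\rho+\dim Z_0-\dim E^{L_0}.$$
Moreover $c\mapsto(a\mapsto c_a)$ embeds $Z_0$ in $\Hom_{L_0}(L_1,E)$.
\end{pro}
\begin{proof}
Let $c\in Z$ and $s\in L_0$. The map $c_s$ kills $L_-$, and it is $L_-$-linear by
\eqref{radical}. Hence $c(L_0,L_0)\subset M^{L_-}$, and $c(L_0,L_0)=0$ by (P3). Thus $c_s\in E$,
and $s\mapsto c_s$ is a cocycle by \eqref{cocycle}. For $h\in T$ we have $\d(c_h)=h\cdot c=0$,
so $c_h=0$ by Lemma \ref{der}(a).

An invariant $g\in E$ satisfies $\d g\in Z$ and $(\d g)_s=s\cdot g$ for $s\in L_0$. If
$\rho(c)=0$, we can therefore choose such a $g$ with $c-\d g\in Z_0$. Also, $\d$ maps $E^{L_0}$
into $Z_0$, injectively by Lemma \ref{der}(a). This proves the inequality.

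For $c\in Z_0$, formula \eqref{radical} shows that $a\mapsto c_a$ is an $L_0$-linear map
$L_1\to E$. If this map vanishes, then $c=0$ by \eqref{radical} and (P1).
\end{proof}

\subsection{Proof of the Main Theorem \ref{K-main}}

We use Lemmas \ref{hom} and \ref{H1} on the $\s$-module $A$, which are proved in section 2.4.

\begin{proof}
Since $L$ is perfect and acts trivially on $M/L$, we have $H^1(L,M/L)=0$. So $H^2(L,L)$ embeds
in $H^2(L,M)$. We show in Steps I--III that $\dim H^2(L,M)\leq2m+1$, and in Step IV that the
listed classes are independent in $H^2(L,M)$.

\medskip
\underline{STEP I}: $H^2(L,M)=[Z]$.

The operators $\ad1,\ad x_1,\dots,\ad x_{2m}$ are a basis of the $A(n)$-module of derivations
of $A(n)$. Hence $C^*(L_-,M)$ is the de Rham complex of $A(n)$, graded by giving $x_i$ degree
$1$ and $t$ degree $2$ and then subtracting $2$. By the Poincar\'e lemma, $t$ acts on its
cohomology by $-2$. So, modulo a coboundary, an invariant cocycle $c$ satisfies $c(L_-,L_-)=0$.

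By Lemma \ref{der}(b), $0\to M\to\widetilde L/L_-\to L/L_-\to0$ is then a sequence of
$\uu$-modules. It splits by Lemma \ref{free}, and the $T$-invariant component of a splitting is
again a splitting. This gives an invariant $g$ satisfying \eqref{section} and $g(L_-)=0$. Thus
$c+\d g\in Z$.

\medskip
\underline{STEP II}: $\rk\rho\leq2m$ and $E^{L_0}\neq0$.

By Lemma \ref{free}, $E\cong(L_{\geq1})^*$ as an $\s$-module. The eigenspace $E(j)$ of $t$ with
eigenvalue $j$ corresponds to the functionals supported in degrees $\equiv-2-j \bmod p$. For
each $i$ there is exactly one $k\in[0,p-1]$ for which $A_it^k$ has such a degree. So $E(j)$ is a
direct summand of the $\s$-module $A^*\cong A$.

Let $\mu,\nu\in[0,p-1]$ be the residues of $m$ and $m+1$. The monomial $zt^\mu$ has degree
$\equiv-2$ and lies in $L_{\geq1}$, because $\mu=p-2$ when $p\mid m+2$. Taking its coefficient
is a non-zero element of $E^{L_0}$.

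For $c\in Z$ put $\bar c(a,b)=c(a,b)(0)$. Brackets with elements of $\s\oplus L_{\geq1}$ have no
constant term, so \eqref{cocycle} gives
\begin{equation}\label{scalar}
\bar c([a,b],g)=\bar c(a,[b,g])-\bar c(b,[a,g])\qquad(a,b,g\in\s\oplus L_{\geq1}).
\end{equation}
The cocycle $s\mapsto c_s$ takes values in $E(0)$, and $\rho$ preserves weights. By Lemma
\ref{H1}, only the $2m$ weights $\pm pe_i$ contribute to $\rk\rho$. By the same lemma, if $c$
has weight $-pe_1$, then $\rho(c)$ is determined by the two numbers
$$\bar c(x^2,x^{p-1}y)\quad\text{and}\quad\bar c(x^2,w),\qquad\text{where } w=x^{p-2}z't^\mu.$$
By \eqref{scalar}, $\bar c(x^2,[a,b])=0$ whenever $a,b\in L_{\geq1}$ commute with $x^2$. This
applies to
$$[x^jt,\,x^{p-2-j}z't^\mu]=-\big(2+j(m+1)\big)w\qquad(j=1,2).$$
The two coefficients cannot both vanish, so $\bar c(x^2,w)=0$. By symmetry, each of the $2m$
weights contributes at most $1$ to $\rk\rho$.

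\medskip
\underline{STEP III}: $\dim Z_0\leq2$.

For $j=1,3$, Lemma \ref{hom} shows that the $\s$-invariant pairings $A_j\times A\to F$ are
spanned by $\langle u,f\rangle=(u(\partial)f)(0)$ and $\int uf$. By Proposition \ref{count}, a
cocycle $c\in Z_0$ is determined by the $\s$-linear map $L_1\to E(1)$ that it defines. So it is
determined by four scalars $\alpha_1,\alpha_3,\beta_1,\beta_3$ such that
$$\bar c(vt,ft^k)=\alpha_1\langle v,f\rangle+\beta_1\textstyle\int vf,\qquad
\bar c(u,ft^k)=\alpha_3\langle u,f\rangle+\beta_3\int uf$$
for $v\in V$, $u\in A_3$, and $ft^k\in L_{\geq1}$ of degree $\equiv-3$. We find two independent
relations among them.

First, $[x^3,y^3]=3[x^2y,xy^2]$, and $[u,t^{p-1}]=ut^{p-2}$ for $u\in A_3$. So \eqref{scalar}
with $g=t^{p-1}$ gives
$$0=2\alpha_3\big(\langle x^3,y^3\rangle-3\langle x^2y,xy^2\rangle\big)=24\alpha_3.$$
Here the terms in $\beta_3$ cancel because $\int uf$ is symmetric. Thus $\alpha_3=0$.

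Second, $a=x^3$ and $b=3xt+x^2y$ commute. Take $g=ft^\nu$ with $f=x^{p-5}y^{p-1}z'$. From
\eqref{bracket} and $N\equiv2-2\nu$ we get
\begin{align*}
[a,g]&=-3x^{p-3}y^{p-2}z't^\nu-\nu x^{p-2}y^{p-1}z't^{\nu-1},\\
[b,g]&=3\{x,f\}t^{\nu+1}-3(\nu+3)xft^\nu.
\end{align*}
Now \eqref{scalar} becomes $-3(\nu+3)\beta_3=-3\nu\beta_1-3\beta_3$, that is,
$(\nu+2)\beta_3=\nu\beta_1$. This relation is non-trivial for every $\nu$, so $\dim Z_0\leq2$.

Proposition \ref{count} now gives $\dim H^2(L,M)\leq2m+2-1$.

\medskip
\underline{STEP IV}: The classes $\Sq(x_i)$ and $\Sq(1)$ are independent.

They have distinct weights, so by symmetry it suffices to see that $\Sq(x)$ and $\Sq(1)$ are
not coboundaries. Their degrees are $-p$ and $-2p$. We evaluate them on commuting pairs:
\begin{equation}\label{Sqx}
\Sq(x)(y^3,xy^{p-1})=\{3y^2,x\}-\{3y,xy\}=-3y,
\end{equation}
$$\Sq(1)(t^2,t^{p-1})=2\big([2t,1]-[1,t]\big)=-12.$$
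A cochain $g$ of degree $-p$ kills $y^3$ and sends $xy^{p-1}$ to a constant, so
$\d g(y^3,xy^{p-1})=0$. A cochain $g$ of degree $-2p$ kills $t^2$ and $t^{p-1}$, so
$\d g(t^2,t^{p-1})=0$.
\end{proof}

\subsection{Computation of $\Hom_\s(A_k,A)$ and $H^1(\s,A)$}

Let $0\leq k\leq3$. The kernel of $\ad x^2=2xD_{1'}$ on $A$ is spanned by the monomials that
are free of $y$ or divisible by $x^{p-1}$. So the elements $g\in A$ with $\{x^2,g\}=0$ and
$\{xy,g\}=-kg$ are those of the form
\begin{equation}\label{highest}
g=x^kg_1+x^{p-1}y^{p-1-k}g_2\qquad(g_1,g_2\in A').
\end{equation}
For $v\in V'$ we have $\ad(xv)=vD_{1'}+x\partial_v$, and therefore
\begin{equation}\label{key}
\{xv,g\}=x^{k+1}\,\partial_vg_1-(k+1)\,x^{p-1}y^{p-2-k}\,vg_2.
\end{equation}

\begin{lem}\label{hom}
For $0\leq k\leq3$, the space $\Hom_\s(A_k,A)$ is spanned by the inclusion and by the map
$A_k\to A_{N-k}$, $u\mapsto u(\partial)z$.
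\end{lem}
\begin{proof}
By (A2), a homomorphism is determined by the image $g$ of $x^k$. This element has the form
\eqref{highest}, and it is killed by $xV'$ and $\s'$.

We claim that the two terms of \eqref{key} vanish separately. This is clear if $k\neq p-2$,
since they then involve different monomials in $x,y$. It follows that $g_1\in F$ and
$g_2\in Fz'$, which proves the lemma for these $k$. If $k=p-2$, the case $k=0$ applied to $A'$
shows that $g_1,g_2\in\langle1,z'\rangle_F$. Then $\partial_vg_1\in F\partial_vz'$ and
$vg_2\in Fv$, so the two terms again vanish separately, and we conclude as before.
\end{proof}

\begin{lem}\label{H1}
A $1$-cocycle $c:\s\to A$ which is homogeneous of weight different from all $\pm pe_i$ is a
coboundary. A $1$-cocycle $c$ of weight $-pe_1$ is determined by $c(x^2)$, which lies in
$\langle xy^{p-1},\,y^{p-2}z'\rangle_F$. In particular $\dim H^1(\s,A)\leq4m$.
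\end{lem}
\begin{proof}
The $h_i$ act trivially on $H^1(\s,A)$, so we may assume that $c$ has weight $p\lambda$ with
$\lambda\in\Z^m$.

\medskip
\underline{CASE I}: $\lambda\neq0$.

By symmetry we may assume $\lambda_1<0$. The weights of $A$ have first coordinate at least
$1-p$. Hence $c$ kills $y^2$ and $yV'$, and by (A3) it is determined by $c(x^2)$. For the same
reason,
$$c(x^2)=xy^{p-1}g_1+y^{p-2}g_2\quad(g_1,g_2\in A'),\qquad c(xV')\subset y^{p-1}A'.$$
Since $x^2$ commutes with $xv$ for $v\in V'$, we have
$\{xv,c(x^2)\}=\{x^2,c(xv)\}\in xy^{p-2}A'$. Modulo $xy^{p-2}A'$ the left side equals
$x^2y^{p-1}\partial_vg_1-2y^{p-3}vg_2$. Thus $g_1\in F$ and $g_2\in Fz'$. In particular $c=0$
unless $\lambda=-e_1$.

\medskip
\underline{CASE II}: $\lambda=0$.

The subalgebra $\mathfrak{sl}_2=\langle x^2,xy,y^2\rangle_F$ preserves the degree $d$ in $x,y$.
Only even $d\in[0,2p-2]$ occur in $c(\mathfrak{sl}_2)$. The Casimir element of
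$\mathfrak{sl}_2$ acts in degree $d$ by $d(d+2)$, and it acts by zero on cohomology. For even
$d$ this scalar vanishes only if $d=0$ or $d=2p-2$. In those degrees the perfect algebra
$\mathfrak{sl}_2$ acts trivially, so $H^1$ vanishes there too. After subtracting a coboundary of
weight $0$, we may therefore assume that $c(\mathfrak{sl}_2)=0$.

Now $c$ is $\mathfrak{sl}_2$-linear. By \eqref{highest},
$$c(xv)=x\,a(v)+x^{p-1}y^{p-2}\,b(v)$$
for certain maps $a,b:V'\to A'$ of weight $0$. Since $\{xv,xw\}\in Fx^2$, we have
$\{xv,c(xw)\}=\{xw,c(xv)\}$. By \eqref{key} with $k=1$, this says that
$$\partial_va(w)=\partial_wa(v),\qquad v\,b(w)=w\,b(v)\qquad(v,w\in V').$$
So $a$ and $v\mapsto b(v)(\partial)z'$ are closed $1$-forms of weight $0$ over $A'$. They are
exact by the Poincar\'e lemma, because the forms $x_i^{p-1}\d x_i$ have non-zero weight. By
(A1) we can write $a(v)=\partial_vg_1$ and $b(v)=-vg_2$ with $g_1,g_2\in A'$.

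The element $g=g_1+(xy)^{p-1}g_2$ is killed by $\mathfrak{sl}_2$, and \eqref{key} with $k=0$
gives $c(xv)=\{xv,g\}$. Hence $c=\d g$ by (A3).
\end{proof}

\section{Hamiltonian algebra}

\subsection{Definition and Basic properties}

We keep the notation concerning $A$, but now $n=2m$. Let $H'(n)=A/F1$ with the Poisson bracket,
graded so that $A_k$ has degree $k-2$.

\begin{defi}
The Hamiltonian algebra is $H(n)=[H'(n),H'(n)]$.
\end{defi}

This algebra is simple and equals $A_{<N}/F1$ (see \cite[Chap.~4, Sec.~4]{FS}). In this section
we put
$$L=H(n),\qquad M=H'(n),\qquad T=\langle h_1,\dots,h_m\rangle_F.$$
Then $L_-=V$ is abelian, $L_0=\s$, $L_1=A_3$ and $M^V=V$.

Property (P1) follows from Lemma \ref{gen}(a), and (P2) is clear. For (P3), consider the
difference between a weight of $\s$ or of $\Lambda^2\s$ and a weight of $V$. Its coordinates
have odd sum and absolute value at most $4$, so it is not in $p\Z^m$. Also $3e_1$ is not
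congruent modulo $p$ to a weight of $V$, so $\Hom_\s(A_3,V)=0$ by (A2). Thus section 2.2
applies, and we use its notation.

Let $v_1,\dots,v_n$ be the basis of $V$ with $\partial_{v_i}=D_i$. We write $D_i$ for the action
of $v_i$ on any $V$-module. The complex $C^*(V,A)$ is the de Rham complex of $A$, and forms of
positive degree with constant coefficients are exact. So $0\to F\to A\to M\to0$ gives exact
sequences of $\s$-modules
\begin{equation}\label{deRham}
0\to H^k(V,A)\to H^k(V,M)\to\Lambda^{k+1}V^*\to0\qquad(k\geq1).
\end{equation}

\begin{lem}\label{pres}
Let $g_1,\dots,g_n$ be elements of a $V$-module $X$ with $D_ig_j=D_jg_i$ and $D_i^{p-1}g_i=0$
for all $i,j$. Then there is a unique $V$-linear map $A_{<N}\to X$ sending each $D_iz$ to $g_i$.
\end{lem}
\begin{proof}
For $0\neq a\in\N^n$, write $D^a=D^bD_i$ and put $g_a=D^bg_i$. By the hypotheses, $g_a$ does
not depend on the choice of $i$, and it vanishes if some $a_i\geq p$. The non-zero elements
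$D^az$ with $a\neq0$ form a basis of $A_{<N}$, and the required map is $D^az\mapsto g_a$.
\end{proof}

\subsection{Proof of the Main Theorem \ref{H-main}}

We use Propositions \ref{normal} and \ref{E}, which are proved in the next two subsections.

\begin{proof}
\underline{STEP I}: The cochains $\Pi_{ij}$ (for all $i<j$) and $\Phi$ lie in $Z^2(L,M)$.

The operator $x_{i'}^{p-1}D_i$ is a derivation of the Poisson bracket, being the reduction
modulo $p$ of $\pm\{x_{i'}^p/p,-\}$. So it defines a $1$-cocycle $L\to A$, and $\Pi_{ij}$ is the
cup product of two such cocycles.

Over $\mathbb Q$, the Moyal bracket of polynomials is $\{f,g\}+\hbar^2\Phi(f,g)+\cdots$. The
coefficient of $\hbar^2$ in its Jacobi identity is $\d\Phi=0$ (see \cite{VEY}). This identity
holds over $\Z[1/6]$, hence over $F$. It passes to $A$, since the ideal $(x_1^p,\dots,x_n^p)$ is
stable under the $D_i$. It then passes to $A/F1$, since $\Phi(1,-)=0$.

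\medskip
\underline{STEP II}: The classes $\Pi_{ij}$ $(i<j)$, $\Sq(x_i)$ and $\Phi$ form a basis of
$H^2(L,M)$.

Propositions \ref{count}, \ref{normal} and \ref{E} give
$$\dim H^2(L,M)\leq\binom n2+n+2-1,$$
so it suffices to prove independence. The three families have distinct degrees $2p-2$, $-p$ and
$-4$. The $\Pi_{ij}$ are independent by Proposition \ref{normal}. The $\Sq(x_i)$ have distinct
weights, and they are non-trivial by \eqref{Sqx}, exactly as before. Finally,
$$4\{x^3,xy^3\}+3\{y^3,x^4\}=0,\qquad 4\Phi(x^3,xy^3)+3\Phi(y^3,x^4)=-48x\neq0.$$
A cochain $g:L\to M$ of degree $-4$ kills $A_3$ and $A_4$, so the same combination of values of
$\d g$ is zero. Hence $\Phi$ is non-trivial.

\medskip
\underline{STEP III}: Passage from $M$ to $L$.

Since $L$ is perfect, $H^2(L,L)$ is the kernel of the map $H^2(L,M)\to H^2(L,F)$ induced by
$\int$. The cocycles $\Sq(x_i)$ take values in $L$. So does $\Phi$, because
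$$6\Phi(f,g)=\sum_{i,j}\sigma(i)\sigma(j)\{D_iD_jf,D_{i'}D_{j'}g\}.$$
For $j\neq i,i'$, the factor $q=x_{i'}^{p-1}x_{j'}^{p-1}$ is killed by $D_i$ and $D_j$. So
$\Pi_{ij}(f,g)=D_i(qfD_jg)-D_j(qfD_ig)$ lies in $L$ as well.

Let $n\geq4$ and $i\leq m$. Then $\kappa_i(f)=(\int h_i^{p-1}f)\,z$ kills constants, so it
defines a cochain $L\to M$. We have
$$\textstyle\int\d\kappa_i(f,g)=-\int h_i^{p-1}\{f,g\}=-\int\Pi_{ii'}(f,g),$$
because the other pairs of variables contribute only derivatives to $h_i^{p-1}\{f,g\}$. Thus
$\Pi_i$ takes values in $L$, and the theorem follows for $n\geq4$.

If $n=2$, then $\int\Pi_{12}(x,y)=1$, although $[x,y]=0$ in $L$. So $\Pi_{12}$ has non-zero
image in $H^2(L,F)$, and the kernel is spanned by the other three classes.
\end{proof}

\subsection{Restriction to $H(n)_{-1}$}

\begin{pro}\label{normal}
The classes $\Pi_{ij}$, $i<j$, form a basis of $H^2(L,M)/[Z]$.
\end{pro}
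\begin{proof}
No weight of $\Lambda^3V^*$ lies in $p\Z^m$. By \eqref{deRham} and the Poincar\'e lemma, the
forms
\begin{equation}\label{forms}
x_i^{p-1}x_j^{p-1}\,\d x_i\wedge\d x_j\qquad(i<j)
\end{equation}
therefore give a basis of $H^2(V,M)^T$. Up to sign and order, they are the restrictions to $V$
of the invariant cocycles $\Pi_{ij}$. So the $\Pi_{ij}$ are independent modulo $[Z]$. It remains
to show that an invariant cocycle $c$ with $c(V,V)=0$ is cohomologous to an element of $Z$.

\medskip
\underline{STEP I}: The projection $\widetilde L\to L$ has a section commuting with $V$ and $T$.

Lift each $D_iz\in L$ to a $T$-eigenvector $g_i\in\widetilde L$. The elements
$D_ig_j-D_jg_i\in M$ are the values of an invariant $2$-cocycle of $V$. Using the basis
\eqref{forms}, we can change the lifts so that
$$D_ig_j-D_jg_i=a_{ij}\,x_i^{p-1}x_j^{p-1}\qquad(i\neq j,\ a_{ij}\in F).$$
Put $r_i=D_i^{p-1}g_i$. This element lies in $M$, since $D_i^pz=0$. By Lemma \ref{der}(b),
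$D_i^p=0$ on $\widetilde L$. Hence $D_ir_i=0$, and applying $D_i^{p-1}$ to the displayed
equation gives $D_jr_i=a_{ij}x_j^{p-1}$. As $x_j^{p-1}\notin D_jM$, we get $a_{ij}=0$.
Consequently $r_i\in M^V=V$. But $T$ kills $r_i$, so $r_i=0$.

Lemma \ref{pres} now gives a map $A_{<N}\to\widetilde L$ which lifts $A_{<N}\to L$ and commutes
with $V$ and $T$. It sends $1$ into $(M^V)^T=0$, so it induces the required section.

\medskip
\underline{STEP II}: Conclusion.

Write the section as $a\mapsto(a,g(a))$. Since $c(V,V)=0$, we have $g(V)\subset M^V=V$. By
invariance, $g(x_i)=\alpha_ix_i$ with $\alpha_i\in F$. By \eqref{section} we may therefore
assume that
$$c_{x_i}=\alpha_i\ad x_i\qquad(1\leq i\leq n).$$
For $i\leq m$, the coboundary of the cochain $x_iD_i$ is
$(a,b)\mapsto D_ia\,D_{i'}b-D_{i'}a\,D_ib$. Subtracting it lowers $\alpha_i$ and $\alpha_{i'}$
by $1$ and leaves the other $\alpha_j$ unchanged. So we may assume that $\alpha_i=0$ for
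$i\leq m$.

In particular $c_x=0$ and $c_y=\alpha_{1'}\ad y$. Put $q=c(x^2,y^2)$. Evaluating
\eqref{cocycle} at $y^2$, with $b=x^2$ and $a=x$ or $y$, we find
$$[x,q]=4\alpha_{1'}x,\qquad [y,q]=4\alpha_{1'}y-4\alpha_{1'}y=0.$$
The coefficient of $xy$ in $q$ is $4\alpha_{1'}$ by the first equation and $0$ by the second.
Thus $\alpha_{1'}=0$. The same argument applies to each $\alpha_{i'}$, so $c\in Z$.
\end{proof}

\subsection{Cohomology of $E$}

\begin{pro}\label{E}
We have $E^\s\neq0$, $\dim\Hom_\s(A_3,E)\leq2$ and $\dim H^1(\s,E)\leq n$.
\end{pro}
\begin{proof}
Let $\widehat E=\Hom_V(A_{<N},M)$. The image of a non-zero $\phi\in\widehat E$ of degree $-k$
meets $M^V=V$, so $\phi$ is non-zero on $A_{k+1}$, while it kills $A_{\leq k}$. Hence $E$ is the
sum of the components of $\widehat E$ of degree $\leq-2$. In particular it is a direct summand
of the $\s$-module $\widehat E$.

Sending $\phi$ to $v\mapsto\phi(\partial_vz)$ defines an injective $\s$-linear map
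$\widehat E\to Z^1(V,M)$. By \eqref{deRham}, $Z^1(V,M)$ is spanned by the forms $\d f$,
$x_i^{p-1}\d x_i$ and $x_i\d x_j$. Each of these forms $\sum g_k\d x_k$ satisfies
$D_k^{p-1}g_k=0$ in $M$. So $\widehat E\cong Z^1(V,M)$ by Lemma \ref{pres}. The coboundaries
form a copy of $M/V\cong A_{\geq2}$, and $V^*\cong V$. Thus \eqref{deRham} gives an exact
sequence of $\s$-modules
\begin{equation}\label{Eseq}
0\to A_{\geq2}\to\widehat E\to F^n\oplus\Lambda^2V\to0.
\end{equation}
Here $F^n$ is spanned by the classes $x_i^{p-1}\d x_i$. It is a trivial module because its
weights lie in $p\Z^m$. The two summands on the right have different degrees.

The inclusion $V\to M$ is an $\s$-invariant cocycle. It corresponds to an element of
$\widehat E$ of degree $2-N$, so $E^\s\neq0$.

No weight of $F^n\oplus\Lambda^2V$ is congruent to $3e_1$ modulo $p$. By (A2), every
$\s$-linear map $A_3\to\widehat E$ therefore lands in $A_{\geq2}$. Lemma \ref{hom} gives the
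second assertion.

Next we show that $H^1(\s,\Lambda^2V)=0$. By weights, an invariant cocycle $c$ satisfies
$c(x_i^2)=0$ for all $i$, and $c(xx_j)=\gamma_j\,x_j\wedge x$ for $2\leq j\leq m$, with
$\gamma_j\in F$. These elements $x_i^2$ and $xx_j$ generate $\s$ by (A3). On them $c$ agrees
with the coboundary of $\sum_{j=2}^m\gamma_j\,x_j\wedge x_{j'}$, so $c$ is that coboundary.
Also $H^1(\s,F^n)=0$, since $\s$ is perfect.

By \eqref{Eseq}, $H^1(\s,\widehat E)$ is thus a quotient of the cokernel of the connecting map
$F^n\to H^1(\s,A_{\geq2})$. This map is injective. Indeed, a non-zero element of its kernel
would be represented by a non-zero $\s$-linear map $V\to A_{p-1}$, and Lemma \ref{hom} excludes
this because $1<p-1<N-1$. Lemma \ref{H1} now gives $\dim H^1(\s,\widehat E)\leq2n-n=n$.
\end{proof}

\end{document}
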